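\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}_{n,\alpha}}
\newcommand{\EE}{\mathbb{E}_{n,\alpha}}
\DeclareMathOperator{\supp}{supp}

\title[Factors and embeddings for random SFTs: a short proof]
{A short proof of the factor and embedding theorems for random
$\mathbb{Z}^d$ shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random $\Z^d$ shift of finite type (SFT) is obtained by allowing each
pattern on a cube of side $n$ over an alphabet $\cA$ independently with
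probability $\alpha$. McGoff and Pavlov proved two theorems about a fixed
subshift of entropy less than $\log(\alpha|\cA|)$. If it has a fixed point
and the finite extension property, then it is a factor of the random SFT
with probability at least $1-e^{-\rho n^d}$. If it satisfies the periodic
marker condition, then it embeds into the random SFT with the same bound
on the probability. We give a short, self-contained proof of both
theorems. The second moment estimate is reduced to a packing argument and
the binomial theorem, and the factor map is built by repeating a single
local rewriting rule $2^d$ times.
\end{abstract}

\maketitle

\section{Introduction}

A $\Z^d$ \textbf{subshift} is a closed, translation-invariant set of
configurations in $\cA^{\Z^d}$, where $\cA$ is a finite alphabet. It is a
\textbf{shift of finite type} (SFT) if it can be described by forbidding
finitely many finite patterns. A basic problem is to decide when one
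subshift factors onto, or embeds into, another. For mixing $\Z$ SFTs the
answer depends almost entirely on entropy and periodic points, while for
$d>1$ there are further obstructions.

McGoff \cite{McG} (for $d=1$) and McGoff and Pavlov \cite{MP16} (for all
$d$) introduced a model in which one can ask about typical SFTs: fix $\cA$
and $\alpha\in[0,1]$, allow each pattern on a cube of side $n$
independently with probability $\alpha$, and let $n$ tend to infinity. In
\cite{MP19}, McGoff and Pavlov proved a factor theorem and an embedding
theorem for this model. The purpose of this paper is to give a much shorter
proof of both. We begin with some background, none of which is used in the
proofs.

\subsection{Existing results on factors and embeddings}

For $d=1$, Krieger \cite{Kri} showed that a subshift embeds into a mixing
SFT of larger entropy whenever periodic points permit it, and Boyle
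\cite{Boy} proved the analogous result for factor maps between mixing SFTs.
For $d>1$, Boyle, Pavlov and Schraudner \cite{BPS} found SFTs of arbitrarily
large entropy having no nontrivial full shift as a factor. Positive results
in higher dimensions therefore rely on strong mixing assumptions. Examples
are the embedding theorem of Lightwood \cite{Lig} and the following theorem,
whose proof is adapted in \cite{MP19}.

\begin{theorem}[Brice\~no, McGoff and Pavlov \cite{BMP}]
A block gluing $\Z^d$ subshift factors onto each $\Z^d$ SFT of smaller
entropy that has a fixed point and the finite extension property.
\end{theorem}

More recently, Meyerovitch \cite{Mey} and Poirier and Salo \cite{PS} have
studied the contractible SFTs (on $\Z^d$, those with the map extension
property), and \cite{PS} contains a very simple construction of factor maps
onto them. Contractible SFTs have the finite extension property, but the
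converse fails \cite{PS}, so that construction does not cover the targets
considered here. Bland and McGoff \cite{BM} construct maps from aperiodic
subshifts to subshifts with the finite extension property.

\subsection{Known properties of random $\Z^d$ SFTs}

When $\alpha|\cA|>1$, the entropy of the random SFT converges in probability
to $\log(\alpha|\cA|)$, and a given finite orbit $\mathcal O$ lies in the
random SFT with limiting probability $\alpha^{|\mathcal O|}$ \cite{MP16}.
The first fact accounts for the entropy threshold in the theorems below. The
second explains why, for $\alpha<1$, a typical factor must have a fixed
point and a typical subsystem cannot have a finite orbit.

\subsection{Factors and embeddings for random $\Z^d$ SFTs}

The following are the two main theorems of \cite{MP19}. Here $X(\cF)$ is the
random SFT, and all terms are defined in Section~\ref{Sect:Prelim}.

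\begin{theorem}\label{Thm:Factors}
Let $d\geq1$, and suppose that the $\Z^d$ SFT $Y$ has a fixed point and the
finite extension property. If $h(Y)<\log(\alpha|\cA|)$, then for some
$\rho>0$ and all large $n$,
\[
\PP\bigl(X(\cF)\text{ factors onto }Y\bigr)\geq 1-e^{-\rho n^d}.
\]
\end{theorem}

\begin{theorem}\label{Thm:Embeddings}
Let $d\geq1$, and suppose that the $\Z^d$ subshift $X$ satisfies the
periodic marker condition. If $h(X)<\log(\alpha|\cA|)$, then for some
$\rho>0$ and all large $n$,
\[
\PP\bigl(X\text{ embeds into }X(\cF)\bigr)\geq 1-e^{-\rho n^d}.
\]
\end{theorem}

Our periodic marker condition is formally weaker than the one assumed in
\cite{MP19}; see Section~\ref{Sect:Lattices}. We derive both theorems from
one statement, Theorem~\ref{Thm:Grid}: the random SFT contains a \emph{grid
shift}, whose points carry arbitrary symbols on a coset of a lattice and are
blank elsewhere.

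The plan of counting periodic patterns without repeated subpatterns by the
second moment method, and then concatenating those with a common boundary,
is due to McGoff and Pavlov \cite{MP16,MP19}. So is the idea of describing
many repeats by a few of them, and Section~\ref{Sect:Embeddings} uses
essentially their encoding. The simplification comes from two changes.

First, we do not cover the repeated region exactly. A maximal packing, as in
the covering lemmas of Vitali and Ruzsa \cite{Ruz}, is enough, and the
resulting sum is a binomial expansion (Lemma~\ref{Lemma:Pairs}). This
replaces the repeat cover lemma of \cite{MP16} and the classification of
pairs of patterns by the number and area of their repeats in \cite{MP19}.

Second, our factor map starts from the fixed point of $Y$ and reads its
input as a list of local edits, each of which is made only if it is legal.
The output lies in $Y$ for every input, so there is no need to analyze how
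markers can be arranged, or to fill the gaps between them face by face, as
is done in \cite{BMP}. The finite extension property is needed only for
surjectivity (Lemma~\ref{Lemma:Path}). We apply it, as in \cite{BMP}, by
erasing the boundary of a locally legal pattern. Writing a factor map as a
decoding map followed by a map on a full shift parallels \cite{PS}, and
simultaneous edits on sparse sets are familiar from block dynamics in
statistical mechanics and from the gate lattices of Salo \cite{Sal}.

Section~\ref{Sect:Second} contains the probabilistic argument.
Theorem~\ref{Thm:Factors} is proved in Section~\ref{Sect:Factors} and
Theorem~\ref{Thm:Embeddings} in Section~\ref{Sect:Embeddings}.

\section{Preliminaries}\label{Sect:Prelim}

\subsection{Subsets of $\Z^d$}

Distances and diameters are taken in the $\ell_\infty$ metric. We write
$F_n=\{0,\dots,n-1\}^d$, $Q_r=\{-r,\dots,r\}^d$ and
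\[
\partial_nE=(E+Q_n)\setminus E .
\]
A \textbf{lattice} is a subgroup $\Lambda\subset\Z^d$ of finite index. A
\textbf{fundamental domain} for $\Lambda$ is a set $E\subset\Z^d$ that meets
each coset of $\Lambda$ exactly once. In that case the sets $p+E$ partition
$\Z^d$ as $p$ ranges over any one coset.

\subsection{$\Z^d$ symbolic dynamics}

The shift acts on $\cA^{\Z^d}$ by $(\sigma_px)(q)=x(p+q)$. A
\textbf{pattern} with shape $S\subset\Z^d$ is an element of $\cA^S$. For a
set $\cF$ of finite patterns, $X(\cF)$ is the subshift of configurations
containing no translate of a pattern in $\cF$. For a nonempty subshift $X$
we put $\cL_S(X)=\{x|_S:x\in X\}$, and the \textbf{entropy} of $X$ is
\[
h(X)=\lim_{r\to\infty}r^{-d}\log|\cL_{F_r}(X)|\geq0 .
\]

A \textbf{code} is a continuous shift-commuting map between subshifts. By
compactness, codes are exactly the maps $\phi$ for which $\phi(x)(p)$ is a
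fixed function of $(\sigma_px)|_{Q_r}$, for some $r$; this function is a
\textbf{local rule} for $\phi$. A surjective code is a \textbf{factor map},
and an injective code is an \textbf{embedding}.

\begin{definition}[\cite{BMP}]\label{Def:FEP}
An SFT $Y$ has the \textbf{finite extension property} if there are
$g\geq1$ and a finite list of forbidden patterns defining $Y$ such that,
whenever a pattern with shape $S+Q_g$ contains no forbidden pattern, its
restriction to $S$ extends to a point of $Y$.
\end{definition}

By compactness it makes no difference whether $S$ is required to be finite.
The property is preserved when $g$ is increased.

\subsection{Allowed patterns and random $\Z^d$ SFTs}

Under $\PP$, each element of $\cA^{F_n}$ is placed in the random set $\cF$
independently with probability $1-\alpha$. The \textbf{window} of
$x\in\cA^{\Z^d}$ at $p$ is
\[
x[p]=(\sigma_px)|_{F_n},
\]
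and $W(x)$ denotes the set of all windows of $x$. Thus $x\in X(\cF)$ if and
only if $W(x)\cap\cF=\varnothing$.

\subsection{Regular sequences of lattices and the periodic marker condition}
\label{Sect:Lattices}

\begin{definition}
A sequence of lattices $\Lambda_n$ is \textbf{regular} if there are
fundamental domains $E_n$ with
\begin{itemize}
\item[(R1)] $\log|E_n|=o(n^d)$, and
\item[(R2)] $|\partial_nE_n|=o(|E_n|)$.
\end{itemize}
A subshift satisfies the \textbf{periodic marker condition} if, for some
regular sequence $\{\Lambda_n\}$ and every $n$, it factors onto a finite
orbit whose points have stabilizer $\Lambda_n$.
\end{definition}

The condition used in \cite{MP19} (with parameters $m_n=n$) is the special
case in which $E_n$ is the set of integer points of a fundamental
parallelepiped and $\log|E_n|=o(n)$. We need only the following geometric
facts.

\begin{lemma}\label{Lemma:Geometry}
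Let $E$ be a fundamental domain for $\Lambda$ with $|\partial_nE|<|E|$. Then
$\Lambda\cap Q_{2n}=\{0\}$, and $\partial_nE$ contains a translate of $F_n$.
\end{lemma}

\begin{proof}
A nonzero element of $\Lambda\cap Q_{2n}$ could be written as $a-a'$ with
$a,a'\in Q_n$. Then $a+E$ and $a'+E$ would be disjoint subsets of $E+Q_n$,
giving $|\partial_nE|\geq|E|$. For the second claim, if $p\in E$ has maximal
first coordinate, then $p+(1,0,\dots,0)+F_n\subset\partial_nE$.
\end{proof}

\section{Second moment method}\label{Sect:Second}

\subsection{Counting periodic points}

Suppose that $\beta:=\alpha|\cA|>1$, and let $\Lambda$ be a lattice of index
$N$ with $\Lambda\cap Q_n=\{0\}$. We identify the $\Lambda$-periodic
configurations with $\cA^T$, where $T=\Z^d/\Lambda$. The cube $F_n$ maps
injectively into $T$, and we denote its image by $F$. Let
\[
G=\{u\in\cA^T:|W(u)|=N\}
\qquad\text{and}\qquad
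\delta=N^2\beta^{-(n/2)^d}.
\]
So $G$ consists of the $u$ whose windows $u[p]$, $p\in T$, are all
different. The next result is a nonasymptotic form of
\cite[Theorem~3.1]{MP19}.

\begin{theorem}\label{Thm:Count}
For every $c\in(0,1)$,
\[
\PP\bigl(|G\cap X(\cF)|<c\beta^N\bigr)\leq\frac{4\delta}{(1-c)^2}.
\]
\end{theorem}

We use one lemma for each of the two moments.

\begin{lemma}\label{Lemma:Distinct}
We have $|G|\geq(1-\delta)|\cA|^N$.
\end{lemma}

\begin{proof}
Let $p\neq q$ in $T$. If $u[p]=u[q]$, then $u$ is constant on each component
of the graph on $T$ with edges $\{p+s,q+s\}$, $s\in F$. At least $n^d$
vertices of this graph are not isolated, so it has at most $N-n^d/2$
components. Summing over $p$ and $q$ gives
$|\cA^T\setminus G|\leq N^2|\cA|^{N-n^d/2}\leq\delta|\cA|^N$.
\end{proof}

\begin{lemma}\label{Lemma:Pairs}
For every $u\in\cA^T$,
\[
\sum_{v\in\cA^T}\alpha^{-|W(u)\cap W(v)|}\leq e^{\delta}|\cA|^N .
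\]
\end{lemma}

\begin{proof}
Let $K\subset F$ be the image of $F_{\lceil n/2\rceil}$. Since
$2\lceil n/2\rceil-1\leq n$, the set $K-K$ lies in a translate of $F$. Call
$J\subset T$ \emph{sparse} if the sets $q+K$, $q\in J$, are pairwise
disjoint. For sparse $J$,
\begin{equation}\label{Eqn:Sparse}
|J+F|\geq|J+K|\geq|J|\,(n/2)^d .
\end{equation}

For $v\in\cA^T$, let $S(v)=\{q\in T:v[q]\in W(u)\}$, and let $J(v)$ be a
maximal sparse subset of $S(v)$. By maximality, $q+K$ meets $J(v)+K$ for
every $q\in S(v)$. Hence $S(v)\subset J(v)+K-K$, and so
\begin{equation}\label{Eqn:Cover}
|W(u)\cap W(v)|\leq|S(v)|\leq|J(v)+F| .
\end{equation}

Given $J$, at most $N^{|J|}|\cA|^{N-|J+F|}$ points $v$ have $J(v)=J$,
because such a point is determined by one window of $u$ for each element of
$J$, together with its letters outside $J+F$. Applying \eqref{Eqn:Cover} and
then \eqref{Eqn:Sparse}, we get
\begin{align}
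|\cA|^{-N}\sum_{v}\alpha^{-|W(u)\cap W(v)|}
&\leq\sum_{J\text{ sparse}}N^{|J|}\beta^{-|J+F|}\label{Eqn:Sum}\\
&\leq\sum_{J\subset T}(\delta/N)^{|J|}=(1+\delta/N)^N\leq e^\delta,\notag
\end{align}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Count}]
We may assume that $\delta\leq1$. Put $Z=\beta^{-N}|G\cap X(\cF)|$. A point
of $G$ lies in $X(\cF)$ with probability $\alpha^N$, and two points
$u,v\in G$ both do so with probability $\alpha^{2N-|W(u)\cap W(v)|}$. The
two lemmas therefore give $\EE[Z]\geq1-\delta$ and $\EE[Z^2]\leq e^\delta$.
Hence
\[
\EE\bigl[(Z-1)^2\bigr]\leq e^\delta-1+2\delta\leq4\delta,
\]
and Markov's inequality finishes the proof.
\end{proof}

\subsection{Grid shifts}

For a nonempty finite set $I$, let $I_\diamond=I\sqcup\{\diamond\}$, where
$\diamond$ is a blank symbol. The support of $z\in I_\diamond^{\Z^d}$ is
$\supp z=\{p:z(p)\neq\diamond\}$. For a lattice $\Lambda$, the \textbf{grid
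shift} is the subshift
\[
\Omega(\Lambda,I)=\bigl\{z\in I_\diamond^{\Z^d}:
\supp z\text{ is a coset of }\Lambda\bigr\}.
\]

\begin{theorem}\label{Thm:Grid}
Let $\{\Lambda_n\}$ be regular, with fundamental domains $E_n$, and let
$I_n$ be nonempty finite sets such that
\[
\limsup_{n\to\infty}\frac{\log|I_n|}{|E_n|}<\log(\alpha|\cA|).
\]
Then for some $\rho>0$ and all large $n$,
\[
\PP\bigl(\Omega(\Lambda_n,I_n)\text{ embeds into }X(\cF)\bigr)
\geq1-e^{-\rho n^d}.
\]
\end{theorem}

\begin{proof}
The hypothesis forces $\beta>1$. Fix $0<\rho<2^{-d}\log\beta$, let $n$ be
large, and drop the subscripts from $\Lambda_n$, $E_n$ and $I_n$. By (R2),
Lemma~\ref{Lemma:Geometry} applies; in particular $N=|E|\geq n^d$. By
Theorem~\ref{Thm:Count} and (R1), the event
$|G\cap X(\cF)|\geq\frac12\beta^N$ has probability at least
$1-16\delta\geq1-e^{-\rho n^d}$. Suppose that it occurs.

By (R2) and the hypothesis on $I$, we have
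$\frac12\beta^N|\cA|^{-|\partial_nE|}\geq|I|$. So the pigeonhole principle
gives distinct points $u_i\in G\cap X(\cF)$, $i\in I$, that all agree on
$\partial_nE$. Choose $b$ with $b+F_n\subset\partial_nE$. Then the window
$w=u_i[b]$ does not depend on $i$.

Define a code $\psi:\Omega(\Lambda,I)\to\cA^{\Z^d}$ by letting $x=\psi(z)$
be the configuration with
\begin{equation}\label{Eqn:Psi}
x(p+s)=u_{z(p)}(s)\qquad(p\in\supp z,\ s\in E).
\end{equation}
This formula also holds for $s\in\partial_nE$. Indeed, write $p+s=p'+s'$
with $p'\in\supp z$ and $s'\in E$. Then $s-s'\in\Lambda$, so
\[
x(p+s)=u_{z(p')}(s')=u_{z(p')}(s)=u_{z(p)}(s).
\]
Since $E+F_n\subset E\cup\partial_nE$, it follows that
\[
x[p+s]=u_{z(p)}[s]\qquad(p\in\supp z,\ s\in E).
\]
Thus no window of $x$ is in $\cF$, and $x\in X(\cF)$. Moreover, since
$u_{z(p)}\in G$, we have $x[p+s]=w$ if and only if $s\in b+\Lambda$. In
other words, $w$ occurs in $x$ exactly at the sites of $b+\supp z$.
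Therefore $x$ determines $\supp z$, and then \eqref{Eqn:Psi} determines
$z(p)$ for each $p\in\supp z$. So $\psi$ is an embedding into $X(\cF)$.
\end{proof}

\section{Factors}\label{Sect:Factors}

Throughout this section, $Y$ is an SFT with a fixed point $y_*$ and the
finite extension property. Take $g$ as in Definition~\ref{Def:FEP}, large
enough that each forbidden pattern has diameter at most $g$. Then:
\begin{itemize}
\item[($*$)] A configuration belongs to $Y$ if, on each set of diameter at
most $g$, it agrees with some point of $Y$.
\end{itemize}

We first show that a change from one point of $Y$ to another can be made in
steps, each confined to a neighborhood of a prescribed set. This is a
symbolic analogue of the fragmentation lemma for diffeomorphisms.

\begin{lemma}\label{Lemma:Path}
Suppose that $y,y'\in Y$ agree outside $U_1\cup\dots\cup U_m$, where
$U_j\subset\Z^d$. Then there are points $y=y_0,y_1,\dots,y_m=y'$ of $Y$ such
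that $y_j$ and $y_{j-1}$ agree outside $U_j+Q_{2gm}$ for $1\leq j\leq m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\geq2$ and
$V=U_2\cup\dots\cup U_m$. Let $x$ be the configuration equal to $y'$ on
$U_1$ and to $y$ elsewhere. Then $x$ agrees with $y$ outside $U_1$ and with
$y'$ outside $V$. Put
\[
S=\{p\in\Z^d: p+Q_{2g}\text{ is disjoint from }U_1\text{ or from }V\}.
\]
A subset of $S+Q_g$ of diameter at most $g$ lies in $p+Q_{2g}$ for some
$p\in S$, so on that subset $x$ agrees with $y$ or with $y'$. Hence
$x|_{S+Q_g}$ contains no forbidden pattern, and some $y_1\in Y$ agrees with
$x$ on $S$. This point agrees with $y$ outside $U_1+Q_{2g}$ and with $y'$
outside $V+Q_{2g}$. Now apply the induction hypothesis to $y_1$, $y'$ and
the $m-1$ sets $U_j+Q_{2g}$, $2\leq j\leq m$.
\end{proof}

From now on, let $m=2^d$ and $R=2gm$.

\begin{proposition}\label{Prop:Edit}
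Let $k\geq2R+g$, $B=F_k+Q_R$ and $I=\{1,\dots,m\}\times\cL_B(Y)$. There is a
code $\Phi:I_\diamond^{\Z^d}\to Y$ that maps $\Omega(k\Z^d,I)$ onto $Y$.
\end{proposition}

\begin{proof}
We read the symbol $(j,w)$ at a site $p$ as a request to write $w$ on $p+B$
in round $j$. Since $B$ is a cube of side $k+2R$, the boxes $p+B$ and $q+B$
are at distance greater than $g$ whenever $\|p-q\|_\infty\geq2k$.

Let $\Phi_0(z)=y_*$ for all $z\in I_\diamond^{\Z^d}$, and suppose that a
code $\Phi_{j-1}:I_\diamond^{\Z^d}\to Y$ has been defined. A request
$z(p)=(j,w)$ is \emph{granted} if
\begin{itemize}
\item[(a)] no other site at distance less than $2k$ from $p$ has a request
for round $j$, and
\item[(b)] writing $w$ on $p+B$ in $\Phi_{j-1}(z)$, and changing nothing
else, produces a point of $Y$.
\end{itemize}
Obtain $\Phi_j(z)$ from $\Phi_{j-1}(z)$ by carrying out all granted requests
for round $j$ simultaneously. By (a), a set of diameter at most $g$ meets at
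most one of the rewritten boxes, so $\Phi_j(z)\in Y$ by (b) and ($*$). As
$\Phi_{j-1}(z)\in Y$, condition (b) can be checked by looking for forbidden
patterns inside $p+B+Q_g$. Hence $\Phi_j$ has a local rule and is a code.
Set $\Phi=\Phi_m$.

Now let $y\in Y$, and let $\Gamma_1,\dots,\Gamma_m$ be the cosets of
$2k\Z^d$ in $k\Z^d$. The sets $\Gamma_j+F_k$ cover $\Z^d$, so
Lemma~\ref{Lemma:Path} gives points $y_*=y_0,y_1,\dots,y_m=y$ of $Y$ such
that $y_j$ and $y_{j-1}$ agree outside $\Gamma_j+B$. Define
$z\in\Omega(k\Z^d,I)$, with support $k\Z^d$, by
\[
z(p)=\bigl(j,(\sigma_py_j)|_B\bigr)\qquad(p\in\Gamma_j).
\]
We show by induction that $\Phi_j(z)=y_j$. Assume that
$\Phi_{j-1}(z)=y_{j-1}$, and let $p\in\Gamma_j$. Condition (a) clearly holds
at $p$. The configuration in (b) agrees with $y_{j-1}$ outside $p+B$. It
agrees with $y_j$ on $p+B+Q_g$, because this set meets no other box $q+B$
with $q\in\Gamma_j$. So it lies in $Y$ by ($*$). Thus every request for
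round $j$ is granted, and $\Phi_j(z)=y_j$. In particular, $\Phi(z)=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Factors}]
For large $n$, let $I_n$ and $\Phi$ be given by Proposition~\ref{Prop:Edit}
with $k=n^2$. The lattices $\Lambda_n=k\Z^d$, with fundamental domains
$F_k$, form a regular sequence, and
\[
\frac{\log|I_n|}{k^d}=\frac{\log m+\log|\cL_{F_{k+2R}}(Y)|}{k^d}
\longrightarrow h(Y).
\]
By Theorem~\ref{Thm:Grid}, with probability at least $1-e^{-\rho n^d}$ there
is an embedding $\psi$ of $\Omega=\Omega(\Lambda_n,I_n)$ into $X(\cF)$. Its
inverse $\psi(\Omega)\to\Omega$ is a code. Extend a local rule for the
inverse by assigning $\diamond$ to all patterns on which it is undefined.
This gives a code $\pi:X(\cF)\to(I_n)_\diamond^{\Z^d}$ whose image contains
$\Omega$. Then $\Phi\circ\pi$ is a factor map from $X(\cF)$ onto $Y$.
\end{proof}

\section{Embeddings}\label{Sect:Embeddings}

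It remains to place a subshift with periodic markers inside a grid shift.

\begin{proof}[Proof of Theorem~\ref{Thm:Embeddings}]
Let $\Lambda_n$ and $E_n$ come from the periodic marker condition, and put
$I_n=\cL_{E_n}(X)$. Let $\tau$ be a factor map from $X$ onto a finite orbit
with stabilizer $\Lambda_n$, and fix a point $o$ of that orbit. For
$x\in X$, the set $\Gamma(x)=\{p:\tau(\sigma_px)=o\}$ is a coset of
$\Lambda_n$. Define a code $\theta:X\to\Omega(\Lambda_n,I_n)$ by
\[
\theta(x)(p)=
\begin{cases}
(\sigma_px)|_{E_n}&\text{if }p\in\Gamma(x),\\
\diamond&\text{otherwise.}
\end{cases}
\]
It is injective because $\Gamma(x)+E_n=\Z^d$.

Next, fix $r$ and tile $\Z^d$ by translates of $F_r$. For $n\geq r$, the
tiles that meet $E_n$ lie in $E_n+Q_n$, so
\[
\log|I_n|\leq\frac{|E_n|+|\partial_nE_n|}{r^d}\,\log|\cL_{F_r}(X)| .
\]
Using (R2) and then letting $r\to\infty$, we find that
\[
\limsup_{n\to\infty}\frac{\log|I_n|}{|E_n|}\leq h(X)<\log(\alpha|\cA|).
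\]
Composing $\theta$ with the embedding from Theorem~\ref{Thm:Grid} completes
the proof.
\end{proof}

\section{Discussion}

The theorems assert only that some $\rho>0$ exists, and the proofs above
give every $\rho<2^{-d}\log\beta$. The argument in \cite{MP19} gives every
$\rho<\log\beta$. This rate can be recovered as follows.

\begin{remark}
We work in the setting of Theorem~\ref{Thm:Grid} with $n$ large, and fix
$\epsilon\in(0,1)$. A nonempty sparse set $J$ satisfies $|J+F|\geq n^d$ as
well as \eqref{Eqn:Sparse}, so
$|J+F|\geq(1-\epsilon)n^d+\epsilon|J|(n/2)^d$. By (R1), the right side of
\eqref{Eqn:Sum} is then at most
\[
1+\beta^{-(1-\epsilon)n^d}\bigl(1+N\beta^{-\epsilon(n/2)^d}\bigr)^N
\leq1+2\beta^{-(1-\epsilon)n^d}.
\]
Also, the graph in Lemma~\ref{Lemma:Distinct} is a forest with $n^d$ edges.
Indeed, a cycle or a repeated edge would give a closed sequence in $F_n$
whose steps are all congruent to $q-p$ modulo $\Lambda$. Since
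$\Lambda\cap Q_{2n}=\{0\}$, these steps would all be the same nonzero
vector, which is impossible. Hence
$|G|\geq(1-N^2|\cA|^{-n^d})|\cA|^N$, and
\[
\EE\bigl[(Z-1)^2\bigr]\leq2\beta^{-(1-\epsilon)n^d}+2N^2|\cA|^{-n^d}.
\]
It follows that Theorems~\ref{Thm:Factors}, \ref{Thm:Embeddings}
and~\ref{Thm:Grid} hold for every $\rho<\log\beta$.
\end{remark}

The argument does not settle the questions at the end of \cite{MP19}. In
particular, the concatenation in Theorem~\ref{Thm:Grid} relies on the tiles
forming a lattice. It does not show that an arbitrary aperiodic subshift of
small entropy embeds into a random SFT with limiting probability one.

\end{document}
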